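\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ed}{\mathsf{ed}}
\newcommand{\MS}{\mathsf{MS}}
\newcommand{\AS}{\mathsf{AS}}
\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\eps}{\varepsilon}

\title{Tight sensitivity of string attractors\\ and the run-length Burrows-Wheeler transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akagi, Funakoshi, and Inenaga showed that one edit to a string of length $n$ multiplies the smallest string attractor size $\gamma$ by $O(\log n)$, and the number $r$ of runs in the Burrows-Wheeler transform by $O(\log n\log r)$. We replace both bounds by tight ones. For attractors, we prove $\gamma(T')\le 2\gamma(T)+2k+1$ whenever $T'$ is within edit distance $k$ of $T$, and $\gamma(W)\le 2\gamma(T)+1$ for every substring $W$ of $T$. Both inequalities are optimal up to an additive constant. In particular, $\gamma$ has constant multiplicative sensitivity and is monotone up to a constant factor. For the Burrows-Wheeler transform, we prove that the largest increase caused by one edit is $\Theta(\min\{\sqrt n,\ r\log n/\log r\})$ over the whole range of $r$. Hence the worst-case multiplicative and additive sensitivities of $r$ are $\Theta(\log n)$ and $\Theta(\sqrt n)$.

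\medskip
\noindent\textbf{keywords:} string attractors, run-length BWT, repetitiveness measures, edit operations, sensitivity, monotonicity
\end{abstract}

\section{Introduction}

In this paper we determine how much two basic repetitiveness measures can grow when a string is edited. Akagi, Funakoshi, and Inenaga~\cite{AFI} defined the \emph{multiplicative sensitivity} of a measure $C$ as
\[
\max_{T\in\Sigma^n}\{C(T')/C(T) : \ed(T,T')=1\},
\]
and its \emph{additive sensitivity} by taking the difference in place of the ratio. They proved constant multiplicative bounds for the LZ77 family, the smallest bidirectional scheme, and the substring complexity $\delta$.

For the size $\gamma$ of the smallest \emph{string attractor}~\cite{KP} and the number $r$ of runs in the \emph{Burrows-Wheeler transform} (BWT), their upper bounds go through $\delta$. Combining the stability of $\delta$ with the inequalities of~\cite{KNP,KK}, they obtained the factors $O(\log n)$ for $\gamma$ and $O(\log n\log r)$ for $r$. To our knowledge neither bound has been improved. The known lower bounds are $2.5$ for $\gamma$~\cite{BGIKKN} and $\Omega(\log n)$ for $r$~\cite{GILPST,GILRSU}. So it was open whether $\gamma$ has constant sensitivity, and whether one edit can multiply $r$ by $\log^2 n$.

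We show that one edit increases $\gamma$ to at most $2\gamma+3$. The factor $2$ is optimal, and it is paid only once: after $k$ edits the value is at most $2\gamma+2k+1$. Both facts come from a more general statement, namely that any $s$ substrings of $T$ have a joint attractor of size $2\gamma(T)+s$.

We then show that one edit multiplies $r$ by $O(\log n/\log r)$ and adds $O(\sqrt n)$ to it. Thus the factor $\log r$ in the earlier bound moves to the denominator, and the sensitivity is constant as soon as $r=n^{\Omega(1)}$. A new family of strings shows that this dependence on $r$ is correct. Table~\ref{tbl} summarizes the results.

\begin{table}[ht]
\caption{Worst-case bounds, where $n=|T|$, $\gamma=\gamma(T)$ and $r=r(T)\ge2$. The lower bounds in the first row are for insertions and substitutions; for deletions, $2\gamma-3$ is shown in~\cite{AFI}. Bounds marked $\dagger$ follow from the argument through $\delta$ in~\cite{AFI}.}
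\label{tbl}
\centering\small
\vspace{2mm}
\begin{tabular}{l||c|c||c|c}
\hline
 & \multicolumn{2}{c||}{previous} & \multicolumn{2}{c}{this paper}\\
quantity & upper & lower & upper & lower\\ \hline\hline
$\gamma(T')$, one edit & $O(\gamma\log n)$~\cite{AFI} & $2\gamma-2$~\cite{AFI}; $5$ if $\gamma=2$~\cite{BGIKKN} & $2\gamma+3$ & $2\gamma+1$\\ \hline
$\gamma(T')$, $k$ edits & $O((\gamma+k)\log n)^\dagger$ & - & $2\gamma+2k+1$ & $2\gamma+2k-3$\\ \hline
$\gamma(W)$, substring & $O(\gamma\log n)^\dagger$ & $3$ if $\gamma=2$~\cite{MRRRS} & $2\gamma+1$ & $2\gamma-4$\\ \hline
$r(T')/r$ & $O(\log n\log r)$~\cite{AFI} & $\Omega(\log n)$ if $r=2$~\cite{GILRSU} & \multicolumn{2}{c}{$\Theta(\log n/\log r)$}\\ \hline
$r(T')-r$ & $O(r\log n\log r)$~\cite{AFI} & $\Omega(\sqrt n)$~\cite{GILRSU} & \multicolumn{2}{c}{$\Theta(\min\{\sqrt n,\ r\log n/\log r\})$}\\ \hline
\end{tabular}
\end{table}

\subsection{Related work}

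\subsubsection{String monotonicity}
Mantaci et al.~\cite{MRRRS} showed that a prefix of $T$ can need a larger attractor than $T$. Our result bounds this loss by $2\gamma(T)+1$ for all substrings. LZ77 behaves differently: Shibata and Fujie~\cite{SF} recently proved that deleting a prefix can multiply its size by $\Theta(\log n)$.

\subsubsection{Additive sensitivity and multiple edits}
Fujie et al.~\cite{FSNI} proved an $O(\sqrt n)$ bound on the additive sensitivity of $\gamma$, and their table lists no upper bound for $r$. Their proof works with non-nested intervals around the edited position, and we use such families too. For $k\ge2$ edits, Bathie et al.~\cite{BHLZ} and Inenaga~\cite{Ine} bounded the LZ77 size $z$, the tight bound being $3z+3k-6$~\cite{Ine}. We know of no earlier bound of this form for $\gamma$.

\subsubsection{Runs of the BWT}
Giuliani et al.~\cite{GILPST,GILRSU} obtained their $\Omega(\log n)$ bounds from Fibonacci words. Our construction refines the rotation that generates these words. It relies on the known fact that codings of rotations and interval exchanges have few BWT runs~\cite{MRS,FZ}. In the upper bound we count run boundaries one length scale at a time, an idea that we take from Kempa and Kociumaka~\cite{KK}.

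\subsection{Paper organization}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:gamma} treats $\gamma$, and Section~\ref{sec:bwt} treats $r$. Each gives lower bounds first and upper bounds second. Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Strings}
We write $T[i..j]$ for the substring of $T$ from position $i$ to position $j$; it is empty if $j<i$. The strings $UV$ and $VU$ are \emph{rotations} of each other. A string is \emph{primitive} if it is not of the form $V^e$ with $e\ge2$. It has \emph{period} $q$ if any two of its characters at distance $q$ are equal. The alphabet is ordered and its size is unrestricted. Logarithms are binary.

\subsection{Worst-case sensitivity}
An \emph{edit} substitutes, inserts, or deletes one character, and $\ed$ is the edit distance. For $\mathrm{op}\in\{\mathrm{sub},\mathrm{ins},\mathrm{del}\}$, let $\MS_{\mathrm{op}}(C,n)$ and $\AS_{\mathrm{op}}(C,n)$ be the maxima of $C(T')/C(T)$ and $C(T')-C(T)$, where $|T|=n$ and $T'$ arises from $T$ by one edit of type op. Lower bounds on these two functions are meant for infinitely many $n$.

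\section{String Attractors}\label{sec:gamma}

A set $\Gamma$ of positions of $T$ is an \emph{attractor} if every non-empty substring of $T$ has an occurrence containing a position of $\Gamma$. The minimum size of an attractor is $\gamma(T)$. It is at least the number of distinct characters of $T$.

\subsection{Lower bounds for the sensitivity of $\gamma$}

We call some substrings of a string \emph{witnesses} if no position lies in occurrences of two of them. The number of witnesses is a lower bound on $\gamma$. The families below are variations on those of~\cite{AFI,BGIKKN}.

\begin{theorem}\label{thm:gamma-lb}
The following lower bounds hold.\\
\textbf{one edit:} For every $g\ge2$ there is a string $T$ with $\gamma(T)=g$ such that one insertion, and also one substitution, gives $\gamma(T')\ge2g+1$.\\
\textbf{$k$ edits:} For all $g\ge3$ and $k\ge1$ there is a string $T$ with $\gamma(T)=g$ such that $k$ insertions give $\gamma(T')\ge2g+2k-3$. Moreover, $T$ has a prefix $W$ with $\gamma(W)\ge2g-4$.
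\end{theorem}

\begin{proof}
All characters $\#_j$, $\$$, $\$_i$ below are distinct from each other and from $\ta,\tb$.

\textbf{one edit:} Let $m=g-1$, $N=m+5$, $w_j=\ta^{m+1-j}\tb^{j+1}$, and
\[
T=w_1\#_1w_2\#_2\cdots\#_{m-1}w_m\,\tb\,\ta^N\tb^N .
\]
Take the positions of the $\#_j$, the first position of $\ta^N$, and the first position of $\tb^N$. A substring that avoids them has the form $\ta^i\tb^j$ with $i,j<N$, and it occurs in $\ta^N\tb^N$ across one of the last two positions. Since $T$ has $g$ distinct characters, $\gamma(T)=g$.

Change the final $\tb^N$ into $\tb\$\tb^{N-1}$ or $\tb\$\tb^{N-2}$. In $T'$, each of
\[
\$,\quad \#_1,\dots,\#_{m-1},\quad w_1,\dots,w_m,\quad \tb\ta,\quad \ta^{N-1}\tb
\]
occurs once, and these occurrences are disjoint. The string $\tb^{N-2}$ occurs only to the right of $\$$. This gives $2m+3=2g+1$ witnesses.

\textbf{$k$ edits:} Let $m=g-2$, $N=m+k+2$, and
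\[
W=\prod_{j=1}^m \ta^j\tb^{N-j}\#_j,\qquad T=W\,(\tb^N\ta^N)^{k+1}\tb^{k+1}.
\]
Every substring of $T$ over $\{\ta,\tb\}$ has an occurrence that starts in the first $\tb^N\ta^N$. So the positions of the $\#_j$, the last position of the first $\tb^N$, and the last position of the first $\ta^N$ form an attractor, and $\gamma(T)=g$.

With $v_i=\tb^{N+1-i}\ta^N\tb^i$, we obtain $T'=Wv_1\$_1v_2\$_2\cdots\$_kv_{k+1}$ by $k$ insertions. The $v_i$ are distinct strings of equal length, and so are the blocks $\ta^j\tb^{N-j}$. No block occurs in a $v_i$, because $N-j>k+1$. Hence the blocks, the $v_i$, the $\#_j$, and the $\$_i$ each occur once, and they are $2m+2k+1$ witnesses. The blocks and the $\#_j$ are $2m$ witnesses for $W$.
\end{proof}

\subsection{Upper bounds for the sensitivity of $\gamma$}

\begin{theorem}\label{thm:pieces}
Let $S_1,\dots,S_s$ be substrings of $T$. One can mark at most $2\gamma(T)+s$ positions in $S_1,\dots,S_s$ so that every non-empty substring of any of these strings has an occurrence, in one of them, that contains a marked position.
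\end{theorem}

We first choose occurrences greedily, possibly far too many. We then arrange them in chains of nested strings, so that one mark serves a whole chain.

\begin{proof}
Let $\Gamma$ be an attractor of $T$ of size $\gamma=\gamma(T)$. Let $U$ be the set of non-empty substrings of $S_1,\dots,S_s$. An \emph{anchored interval} is a triple $x=(i,p,j)$ with $p\in\Gamma$ and $1\le i\le p\le j\le|T|$. Its \emph{anchor} is $p$, its interval is $[i,j]$, and $\str(x)=T[i..j]$. We say that $x$ \emph{catches} a string $w$ if $w=T[i'..j']$ for some $i\le i'\le p\le j'\le j$.

\textbf{Selection.} Scan $U$ in order of non-increasing length. If the current string $w$ is not caught by any triple selected so far, select an anchored interval $x$ with $\str(x)=w$. One exists because $\Gamma$ is an attractor. Call the selected triples \emph{members}. Every string of $U$ is caught by a member, and
\begin{equation}\label{eq:private}
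\text{if $x\ne y$ are members, then $y$ does not catch $\str(x)$.}
\end{equation}
If $y$ was selected before $x$, this is the selection rule. If $y$ was selected later, then $|\str(y)|\le|\str(x)|$. Catching would force $\str(y)=\str(x)$, and then $y$ would not have been selected.

\textbf{Cores.} By~\eqref{eq:private}, the intervals of two members with the same anchor $p$ are not nested. So these members form a list
\[
(i_1,p,j_1),\dots,(i_m,p,j_m),\qquad i_1<\dots<i_m,\quad j_1<\dots<j_m .
\]
The \emph{core} of the first one is $[p,p]$. For $q\ge2$, the core of the $q$th one is $[p,j_{q-1}]$. If a member $y$ is not last in its list, let $y^+$ be the one after it. We claim that
\begin{equation}\label{eq:core}
\begin{array}{l}
\text{every $w\in U$ has an occurrence in $T$ that, for some member $x$,}\\
\text{contains the core of $x$ and lies in the interval of $x$.}
\end{array}
\end{equation}
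Indeed, $w=T[i..j]$ with $i_q\le i\le p\le j\le j_q$ for some $p$ and $q$. For this occurrence and this $p$, take the least such $q$. If $q\ge2$, then $i_{q-1}<i$, so minimality gives $j>j_{q-1}$.

\textbf{Classes.} For every member $x$, the string $w=\str(x)$ is a suffix of one of the $\gamma+s$ strings
\[
S_1,\dots,S_s,\qquad T[1..p-1]\quad(p\in\Gamma).
\]
To see this, suppose $w$ is not a suffix of any of $S_1,\dots,S_s$. Then $wa\in U$ for some character $a$. Some member $y$ catches $wa$, and $y\ne x$ because $wa$ is longer than $\str(x)$. By~\eqref{eq:private}, $y$ does not catch $w$. So the anchor $p$ of $y$ falls on the final $a$, and $w$ is a suffix of $T[1..p-1]$.

Assign each member to one such string. This splits the members into at most $\gamma+s$ \emph{classes}. Order each class by length, and let $\nxt(x)$ be the successor of $x$ in its class. The members spell distinct strings, so $\str(x)$ is a proper suffix of $\str(\nxt(x))$.

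\textbf{Chains.} Define $f(x)=\nxt(x)^+$ whenever the right-hand side exists. Let $\nxt(x)=(i,p,j)$. The occurrence of $\str(x)$ that ends at $j$ lies in $[i,j]$, and by~\eqref{eq:private} it does not contain $p$. So it lies in $[p+1,j]$. The core of $f(x)$ is $[p,j]$, and therefore
\begin{equation}\label{eq:nest}
\text{$\str(x)$ occurs inside the core of $f(x)$.}
\end{equation}
In particular $f$ increases lengths, and it is injective. So it splits the members into chains $x_1,\dots,x_t$ with $f(x_q)=x_{q+1}$ and $f(x_t)$ undefined. The value $f(x)$ is undefined only if $x$ is last in its class or $\nxt(x)$ is last in its list. Hence there are at most $(\gamma+s)+\gamma$ chains.

For each chain, take an occurrence of $\str(x_t)$ in one of $S_1,\dots,S_s$, and view it as a copy of the interval of $x_t$. By~\eqref{eq:nest}, its copy of the core contains a copy of the interval of $x_{t-1}$. Continue in this way down to $x_1$, and mark the copy of the anchor of $x_1$. The marked position lies in the copy of the core of every member of the chain. By~\eqref{eq:core}, every $w\in U$ now has an occurrence containing a marked position.
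\end{proof}

\begin{corollary}\label{cor:gamma}
Let $T'=S_0u_1S_1\cdots u_kS_k$, where $k\ge0$, each $S_i$ is a possibly empty substring of $T$, and $|u_i|\le1$. Then $\gamma(T')\le2\gamma(T)+2k+1$. In particular:\\
\textbf{substrings:} $\gamma(W)\le2\gamma(T)+1$ for every substring $W$ of $T$.\\
\textbf{$k$ edits:} $\gamma(T')\le2\gamma(T)+2k+1$ if $\ed(T,T')\le k$.\\
\textbf{one edit:} $\MS_{\mathrm{op}}(\gamma,n)\le7/2$ and $\AS_{\mathrm{op}}(\gamma,n)\le\gamma+3$ for all three edit types.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:pieces} to $S_0,\dots,S_k$. For $1\le i\le k$, also mark the last position of the prefix $S_0u_1\cdots S_{i-1}u_i$, if it is non-empty. An occurrence in $T'$ that does not lie within a single $S_i$ contains one of these $k$ positions. So the marks form an attractor of size at most $2\gamma(T)+2k+1$.

A string within edit distance $k$ of $T$ has the stated form. For one edit, the ratio is at most $2+3/\gamma(T)\le7/2$ if $\gamma(T)\ge2$. If $\gamma(T)=1$, then $T$ is unary and $\gamma(T')\le2$.
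\end{proof}

The $S_i$ may overlap in $T$ and appear in any order. Thus the corollary also covers rotations and the moving, copying, or deletion of blocks.

\section{Run-Length Burrows-Wheeler Transform (RLBWT)}\label{sec:bwt}

Sort the rotations of $T$ lexicographically. The \emph{label} of a rotation is its last character, that is, the character that cyclically precedes it. The sequence of labels is $\BWT(T)$, and $r(T)$ is its number of maximal runs of equal characters. All rotations of $T$ have the same BWT, and $r(V^e)=r(V)$.

\subsection{Lower bounds for the sensitivity of $r$}

For large $r$ we use the following known result.

\begin{theorem}[\cite{GILRSU}]\label{thm:known}
For every sufficiently large $m$ there is a string of length $\Theta(m^2)$ with $\Theta(m)$ BWT runs for which an edit of each of the three types adds $\Theta(m)$ runs.
\end{theorem}

The next theorem covers the remaining range.

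\begin{theorem}\label{thm:r-lb}
For all $m\ge2$ and $K\ge1$ there is a string $T$ with $|T|\le(2400m^2)^{K+1}$ and $r(T)=m+2$ such that an edit of each of the three types gives $r(T')\ge(m-1)K$.
\end{theorem}

The string codes a rotation of the circle. We place $m$ cut points so that the orbit of the edited position passes just above each of them at $K$ different scales.

\begin{proof}
Put $\Lambda=2400m^2$, and let $L_s=\Lambda^s$ and $\eps_s=1/(100mL_s)$ for $1\le s\le K$. Let $N$ be the least Fibonacci number with $N\ge2/\eps_K$, so that $2N\le\Lambda^{K+1}$. Let $N'$ be the preceding Fibonacci number and $\omega=N'/N\approx0.618$. We identify the circle $\mathbb R/\mathbb Z$ with $[0,1)$ and put $z_i=i\omega\bmod1$. We need two standard facts.
\begin{itemize}
\item[(a)] If $0<|i-i'|\le N/3$, then $z_i$ and $z_{i'}$ are at distance at least $1/(5|i-i'|)$.
\item[(b)] If $L\le N$, then any $L$ points $z_{i+1},\dots,z_{i+L}$ meet every closed arc of length $6/L$.
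\end{itemize}
For (a), let $\varphi=(\sqrt5-1)/2$. Then $i\varphi$ is at distance at least $1/(3i)$ from the integers for $i\ge1$, and $|\omega-\varphi|<1/N^2$. For (b), let $q>L/2$ be the largest Fibonacci number not exceeding $L$, and let $q'$ precede it. Since $|\omega-q'/q|\le1/q^2$, any $q$ consecutive points are within $1/q$ of $q$ equally spaced points.

\textbf{The cuts.} We choose points $\theta_1,\dots,\theta_m$ and, for each $s$, indices $3\le\ell_{s,1}<\dots<\ell_{s,m}\le L_s$ such that
\begin{equation}\label{eq:d}
\theta_j=z_{\ell_{s,j}}-d_{s,j},\qquad (3(m-j)+1)\eps_s\le d_{s,j}\le(3(m-j)+2)\eps_s .
\end{equation}
Once $\ell_{s,j}$ is fixed, \eqref{eq:d} confines $\theta_j$ to a closed arc $J_{s,j}$ of length $\eps_s$. Start with $\ell_{1,j}=j+2$. Given the indices for $s$, take $m$ successive blocks of $L_{s+1}/(2m)$ integers in $[3,L_{s+1}]$. We have $12m/L_{s+1}=\eps_s/2$. So by (b), the $j$th block contains an index $\ell_{s+1,j}$ whose point lies in the upper half of $J_{s,j}$. Since $3m\eps_{s+1}<\eps_s/2$, we get $J_{s+1,j}\subseteq J_{s,j}$. Finally, pick $\theta_j\in J_{K,j}$.

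The \emph{cuts} are $z_{-1},z_0,\theta_1,\dots,\theta_m$. By (a), the points $z_{-1},\dots,z_{L_s}$ are at mutual distance at least $10m\eps_s$. Together with~\eqref{eq:d}, this gives
\begin{equation}\label{eq:star}
\begin{array}{l}
\text{if $3\le i\le L_s$ and a cut is within distance $3m\eps_s$ of $z_i$,}\\
\text{then that cut is some $\theta_j$ and $i=\ell_{s,j}$.}
\end{array}
\end{equation}
In particular, the cuts are distinct. They divide $[0,1)$ into $m+2$ left-closed intervals. Each has length at most $\omega$ and contains one of $z_{-1},z_0,z_{\ell_{1,1}},\dots,z_{\ell_{1,m}}$.

\textbf{The string.} Shift all cuts by $\omega$. The shifted cuts include $0$ and $\omega$, and they also divide $[0,1)$ into $m+2$ left-closed intervals. Let $F(x)$ be the rank, from the left, of the one containing $x$. Put
\[
u(x)=F(x)F(x-\omega)F(x-2\omega)\cdots,\qquad a(x)=F(x+\omega).
\]
The map $x\mapsto x-\omega\bmod1$ is increasing on each interval where $F$ is constant. Hence $x<y$ implies $u(x)\le u(y)$ lexicographically. The function $a$ is constant between consecutive cuts, and it takes a different value on each such interval.

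Let $V$ be the prefix of $u(0)$ of length $N$, and let $T=V^2$. The rotations of $V$, repeated forever, are the words $u(x)$ for the multiples $x$ of $1/N$, and their labels are $a(x)$. So $r(T)=r(V)=m+2$.

\textbf{The edit.} Let $c=F(z_2)$. Since $z_2\approx0.236$ and $z_3\approx0.854$, we have
\begin{equation}\label{eq:c}
F(z_3-d)>c\qquad(0\le d\le0.2).
\end{equation}
Take a position of $T$ that corresponds to $z_3$. It holds $F(z_3)$ and is followed by $c$. Delete it, replace it by $c$, or insert $c$ before it, and call the result $T'$. For $3\le i\le L_K$, let $P_i=a(z_{i-1})\cdots a(z_3)$ be the prefix of $u(z_i)$ of length $i-3$. In all three cases, $T'$ has a rotation that starts with $P_ic$ and has label $a(z_i)$. Also, $2N-1$ cyclically consecutive characters of $T$ are untouched. So for every multiple $y$ of $1/N$, some rotation of $T'$ starts with the first $N-1$ characters of $u(y)$ and has label $a(y)$.

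\textbf{Counting runs.} Fix $j\ge2$. Let $x_s=z_{\ell_{s,j}}$ and $Q_s=P_{\ell_{s,j}}$. Let $y_s$ be a multiple of $1/N$ in $[\theta_j-\eps_s,\theta_j-\eps_s/2]$. By~\eqref{eq:star}, $\theta_j$ is the only cut between $y_s$ and $x_s$. Thus $y_s<\theta_j<x_s$ in $[0,1)$, and $a(x_s)=a(\theta_j)\ne a(y_s)$. Let $X_s$ and $Y_s$ be the rotations of $T'$ just described for $x_s$ and $y_s$. We show that
\[
X_1<Y_1<X_2<Y_2<\dots<X_K .
\]

First let $d=x_s-y_s$. By~\eqref{eq:d}, $d\le3m\eps_s$, and $d<d_{s,j'}$ for all $j'<j$. By~\eqref{eq:star}, no cut lies in $(z_i-d,z_i]$ for $3\le i<\ell_{s,j}$. Hence $u(y_s)$ starts with $Q_sF(z_3-d)$, whereas $X_s$ starts with $Q_sc$. Now~\eqref{eq:c} gives $X_s<Y_s$.

Next let $d=x_{s+1}-y_s$, so that $d_{s+1,1}<\eps_s/2\le d\le2\eps_s$. For $i=\ell_{s+1,1}<\ell_{s+1,j}$, the cut $\theta_1$ lies in $(z_i-d,z_i]$, and so $a(z_i-d)\ne a(z_i)$. Hence $u(y_s)$ does not start with $Q_{s+1}$. Since $y_s<x_{s+1}$, it has the smaller character at the first mismatch. Thus $Y_s<X_{s+1}$.

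It follows that the character $a(\theta_j)$ forms at least $K$ runs in $\BWT(T')$. These characters are distinct for $j=2,\dots,m$, so $r(T')\ge(m-1)K$.
\end{proof}

\subsection{Upper bounds for the sensitivity of $r$}

We prove a statement that covers edits and substrings at once.

\begin{theorem}\label{thm:r-ub}
Let $r=r(T)$. Let $S$ be a string of length $n\ge2$ such that $S[1..n-1]$ is a prefix of a rotation of $T$. Then
\[
r(S)\le r+O\!\left(\min\left\{\sqrt n,\ \frac{r\log n}{\log(r+1)}\right\}\right).
\]
\end{theorem}

If $S=V^e$ with $e\ge2$, we replace $S$ by $V$. The case $n\le r$ is trivial. So for the rest of the proof, $S$ is primitive and $r<n$.

Let $Z$ be the two-sided infinite word with period $n$ and $Z[1..n]=S$. For $0\le x<n$, \emph{row} $x$ is the infinite word $Z[-x]Z[-x+1]\cdots$, and its label is $a_x=Z[-x-1]$. The rows are distinct, and any two have a longest common prefix of length $\lcp(x,y)<n$. Let $\prec$ be their lexicographic order; the words \emph{adjacent} and \emph{between} refer to this order. The labels, read in this order, spell $\BWT(S)$. With indices modulo $n$, row $x+1$ is $a_x$ followed by row $x$. Hence
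\begin{equation}\label{eq:LF}
x+1\prec y+1\iff a_x<a_y,\ \text{ or }\ a_x=a_y\text{ and }x\prec y .
\end{equation}

Row $x$ starts with $P_x=Z[-x..-1]$, the suffix of $S[1..n-1]$ of length $x$. Call row $x$ \emph{short} if $P_x$ is a prefix of $P_y$ for some $y$ with $x<y<n$, and \emph{long} otherwise. If $x\ge1$ is short, then so is $x-1$. So the short rows are $0,\dots,L$ for some $L<n-1$. For every short $x$, some long row starts with $P_x$: take the largest $y$ such that $P_x$ is a prefix of $P_y$.

A run of $\BWT(S)$ is \emph{short} if all its rows are short. Let $h$ be the number of short runs. Let $\rho$ be the number of runs in the subsequence of labels of long rows.

\begin{lemma}\label{lem:long}
$\rho\le r+2$ and $r(S)\le r+2+2h$.
\end{lemma}

\begin{proof}
Fix a cyclic occurrence of $S[1..n-1]$ in $T$. It matches each long row $x$ with a different rotation of $T$, which starts with $P_x$. The labels agree unless $x=n-1$. For distinct long rows $x,y$, neither of $P_x,P_y$ is a prefix of the other, so they compare in the same way in $S$ and in $T$. Apart from row $n-1$, the labels of long rows therefore form a subsequence of $\BWT(T)$, and $\rho\le r+2$.

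Two successive runs among the $r(S)-h$ runs that are not short have different labels, unless a short run separates them. Hence $\rho\ge r(S)-2h$.
\end{proof}

It remains to bound $h$. A \emph{boundary} is a pair of adjacent rows with different labels. Each row belongs to at most two boundaries. We say that a boundary \emph{passes through} a window $[u,u+m-1]$ \emph{with shift} $D$ if, for some $i\le u$, its rows start at positions $i$ and $i+D$ of $Z$ (modulo $n$) and
\[
Z[i..u+m-1]=Z[i+D..u+m-1+D].
\]

\begin{lemma}\label{lem:window}
Let $1\le m<n$. The number of boundaries that pass through a given window of length $m$ with a shift $|D|\le\Delta$ is $O(1+\Delta/m)$.
\end{lemma}

\begin{proof}
The two labels differ, so $i$ is the point where the match stops when extended to the left. Hence $D$ determines the boundary. We show that the shifts in an interval of length $m/2$ give at most five boundaries.

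Each such shift gives an occurrence of $Q=Z[u..u+m-1]$ at $u+D$. If there are two of them, then $Q$ has a period $q\le m/2$. These occurrences overlap pairwise in at least $q$ positions, so their union has period $q$. Extend the window and this union to the left as far as the period $q$ persists. Let $e$ and $e'$ be the resulting left ends. They are finite because $S$ is primitive and $q<n$.

If $u-e<u+D-e'$, the match stops at $i=e$. If $u-e>u+D-e'$, it stops at $i+D=e'$. Equality holds for at most one $D$. So all but one of these boundaries contain the row starting at $e$ or the row starting at $e'$.
\end{proof}

\begin{lemma}\label{lem:sqrt}
$h=O(\sqrt n)$.
\end{lemma}

\begin{proof}
Let $R$ be a short run, and let $x$ be the largest index of a row in $R$. Some long row starts with $P_x$, and it lies outside $R$. The rows starting with $P_x$ form an interval, so at one end of $R$ there is a boundary whose two rows start with $P_x$. Let $y$ be its row in $R$. Since $y\le x$, both rows start with $P_y$.

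Put $m=\lceil\sqrt n\rceil$. Different runs give different $y$, so at most $m$ runs have $y<m$. For every other run, the boundary passes through $[-m,-1]$ with a shift $|D|<n$. By Lemma~\ref{lem:window} there are $O(\sqrt n)$ such boundaries, and each comes from at most two runs.
\end{proof}

\begin{lemma}\label{lem:log}
For every $t\ge2$, $h=O(r+r\log_tn+t\log n)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the number of long rows. They divide the short rows into $\lambda+1$ possibly empty intervals, called \emph{gaps}. A gap is \emph{regular} if it is delimited by $x+1\prec y+1$, where $x\prec y$ are long rows with equal labels and no long row between them. All other gaps are \emph{special}.

\textbf{There are $O(r)$ special gaps.} There are $\lambda-\rho$ such pairs $x\prec y$. Discard the at most two pairs that contain row $n-1$, and the at most one pair that has row $L$ between its rows. For any other pair, $x+1$ and $y+1$ are long. By~\eqref{eq:LF}, each row between them is $z+1$ for a row $z$ between $x$ and $y$. Then $z<L$, so $z+1$ is short. Thus at least $\lambda-\rho-3$ gaps are regular, and at most $\rho+4\le r+6$ are special.

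\textbf{Reduction to special gaps.} The \emph{image} of a run $R$ is $\{x+1:x\in R\}$. By~\eqref{eq:LF}, the images are intervals that partition the rows. The image of a short run that does not contain row $L$ lies in a gap. Let $h'$ be the number of short runs whose image lies in a special gap.

Suppose the image of a short run $R$ lies in a regular gap, delimited by $x+1\prec y+1$. By~\eqref{eq:LF}, $R$ lies between $x$ and $y$ and has their label. The next run $R'$ has another label, so it too lies between $x$ and $y$, and it is short. By the same argument, the image of $R'$ cannot lie in a regular gap. The map $R\mapsto R'$ is injective, so $h\le2(h'+1)$.

A \emph{seam} is a pair of adjacent rows that belong to different images. Then $h'$ is at most the number of special gaps plus the number of seams with both rows in one special gap. We divide these seams into wide and narrow ones.

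\textbf{Wide seams.} For a short row $x$, let $g(x)$ be its largest $\lcp$ with a long row. Then $x\le g(x)<n$. This maximum is attained by one of the long rows that delimit the gap of $x$. Along the gap, the $\lcp$ with the lower delimiter is non-increasing, and the $\lcp$ with the upper delimiter is non-decreasing. So the gap splits into two intervals, possibly empty, such that on each of them $g$ is monotone and equals the $\lcp$ with one fixed delimiter. For rows $x,y$ in the same part,
\[
\lcp(x,y)\ge\min\{g(x),g(y)\}.
\]
Name the rows of a seam so that $g(x)\le g(y)$. The seam is \emph{wide} if $x$ and $y$ lie in different parts, or if $g(y)+1>t(g(x)+1)$. Otherwise it is \emph{narrow}. By monotonicity, each gap contains at most $1+2\log_tn$ wide seams.

\textbf{Narrow seams.} By~\eqref{eq:LF}, if two adjacent rows $x,y$ have equal labels, then $x+1,y+1$ are adjacent and do not form a seam. Starting from a seam, repeat this step until the labels differ. This happens eventually, because the rows are distinct and periodic. We reach a boundary. Distinct seams reach distinct boundaries, since otherwise one of them would be reached from the other.

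Consider a narrow seam $x,y$ and put $\mu=g(x)$. If $\mu=0$, then $x=0$, which accounts for at most two seams. So let $\mu\ge1$. We have
\[
x\le\mu\le\lcp(x,y),\qquad y\le g(y)<t(\mu+1)\le2t\mu .
\]
Thus $Z[-x..-x+\mu-1]$ also occurs with shift $D=x-y$, and $|D|\le2t\mu$. Let $m$ be the largest power of two with $m\le\lceil\mu/2\rceil$, so that $\mu<4m$. Since $0\le x\le\mu$, the interval $[-x,-x+\mu-1]$ contains $[-m,-1]$ or $[0,m-1]$. Moving from the seam to its boundary only extends the match to the left. So that boundary passes through one of these two windows with a shift $|D|\le8tm$.

By Lemma~\ref{lem:window}, each of the $O(\log n)$ values of $m$ accounts for $O(t)$ boundaries. Hence there are $O(t\log n)$ narrow seams in total. Adding the wide seams of the $O(r)$ special gaps proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:r-ub}]
Take $t=2\sqrt r$ in Lemma~\ref{lem:log}. Since $r<n$, this gives $h=O(r\log n/\log(r+1))$. Now apply Lemmas~\ref{lem:long} and~\ref{lem:sqrt}.
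\end{proof}

\begin{corollary}\label{cor:r}
For each of substitutions, insertions, and deletions, the following hold.\\
\textbf{upper bounds:} If $|T|=n\ge2$ and $r=r(T)$, then $r(T')/r=O(\log n/\log(r+1))$ and $r(T')-r=O(\sqrt n)$.\\
\textbf{whole range:} There is a constant $r_0$ such that, for all $r_0\le r\le n$,
\[
\max\{r(T')-r(T) : |T|\le n,\ r(T)\le r\}=\Theta\!\left(\min\left\{\sqrt n,\ \frac{r\log n}{\log r}\right\}\right),
\]
and the maximum of $r(T')/r(T)$ over $|T|\le n$ and $r(T)=r$ is $\Theta(\log n/\log r)$ whenever $n\ge(2400r^2)^2$.\\
\textbf{worst case:} $\MS_{\mathrm{op}}(r,n)=\Theta(\log n)$ and $\AS_{\mathrm{op}}(r,n)=\Theta(\sqrt n)$.
\end{corollary}

\begin{proof}
Rotate $T'$ so that the new character, or the place of the deleted one, is at the end. The result satisfies the hypothesis of Theorem~\ref{thm:r-ub}, and all upper bounds follow.

For the lower bounds put $m=r-2$, $\Lambda=2400m^2$, and $K=\lfloor\log_\Lambda n\rfloor-1$. If $n\ge\Lambda^2$, Theorem~\ref{thm:r-lb} gives the ratio $(m-1)K/(m+2)=\Omega(\log n/\log r)$. If $n\ge\Lambda^9$, then $K\ge8$, and the increase is at least $(m-1)K-(m+2)\ge(m-1)K/2$. If $n<\Lambda^9$, then $\log n=O(\log r)$, and Theorem~\ref{thm:known} with parameter $\Theta(\min\{\sqrt n,r\})$ gives the required increase. The last line follows by taking $r=r_0$ and $r=n$.
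\end{proof}

The upper bounds also hold for the BWT with an end-marker, because $T\$$ and $T'\$$ differ by one edit. By Theorem~\ref{thm:r-ub} they hold as well when $T'$ is any substring of $T$.

\section{Concluding remarks and future work}\label{sec:end}

We showed that $k$ edits increase $\gamma$ to $2\gamma+2k+\Theta(1)$ in the worst case, where the last term lies between $-3$ and $1$. We also determined the sensitivity of $r$, up to constant factors, as a function of both $n$ and $r$.

We did not determine the exact additive constant for $\gamma$. For one insertion or substitution, the worst case lies between $2\gamma+1$ and $2\gamma+3$. So the ratio tends to $2$ as $\gamma$ grows, while its supremum over all strings is only known to lie in $[5/2,7/2]$. The strings of Theorem~\ref{thm:r-lb} use $r$ distinct characters, and we do not know whether a binary alphabet suffices over the whole range. It would also be interesting to find the tight bound for $r$ under $k$ edits.

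\begin{thebibliography}{99}
\small

\bibitem{AFI} T.~Akagi, M.~Funakoshi, and S.~Inenaga. Sensitivity of string compressors and repetitiveness measures. \emph{Information and Computation}, 291:104999, 2023. arXiv:2107.08615.

\bibitem{BGIKKN} H.~Bannai, K.~Goto, M.~Ishihata, S.~Kanda, D.~K\"oppl, and T.~Nishimoto. Computing NP-hard repetitiveness measures via MAX-SAT. In \emph{ESA 2022}, pages 12:1--12:16.

\bibitem{BHLZ} G.~Bathie, P.~Huber, G.~Lagarde, and A.~Zemmari. The $k$-bit sensitivity of LZ77. arXiv:2602.19649, 2026.

\bibitem{FZ} S.~Ferenczi and L.~Q. Zamboni. Clustering words and interval exchanges. \emph{Journal of Integer Sequences}, 16, 2013.

\bibitem{FSNI} Y.~Fujie, H.~Shibata, Y.~Nakashima, and S.~Inenaga. Tight additive sensitivity on LZ-style compressors and string attractors. arXiv:2506.22778, 2025.

\bibitem{GILPST} S.~Giuliani, S.~Inenaga, Zs.~Lipt\'ak, N.~Prezza, M.~Sciortino, and A.~Toffanello. Novel results on the number of runs of the Burrows-Wheeler-transform. In \emph{SOFSEM 2021}.

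\bibitem{GILRSU} S.~Giuliani, S.~Inenaga, Zs.~Lipt\'ak, G.~Romana, M.~Sciortino, and C.~Urbina. Bit catastrophes for the Burrows-Wheeler transform. \emph{Theory of Computing Systems}, 2025. arXiv:2404.10426.

\bibitem{Ine} S.~Inenaga. Tight bounds on the sensitivity of LZ77 under $k$ edits. arXiv:2611.39263, 2026.

\bibitem{KK} D.~Kempa and T.~Kociumaka. Resolution of the Burrows-Wheeler transform conjecture. In \emph{FOCS 2020}.

\bibitem{KP} D.~Kempa and N.~Prezza. At the roots of dictionary compression: string attractors. In \emph{STOC 2018}.

\bibitem{KNP} T.~Kociumaka, G.~Navarro, and N.~Prezza. Towards a definitive compressibility measure for repetitive sequences. arXiv:1910.02151.

\bibitem{MRRRS} S.~Mantaci, A.~Restivo, G.~Romana, G.~Rosone, and M.~Sciortino. A combinatorial view on string attractors. \emph{Theoretical Computer Science}, 850:236--248, 2021.

\bibitem{MRS} S.~Mantaci, A.~Restivo, and M.~Sciortino. Burrows-Wheeler transform and Sturmian words. \emph{Information Processing Letters}, 86(5):241--246, 2003.

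\bibitem{SF} H.~Shibata and Y.~Fujie. Sensitivity and size relationships of the Lempel--Ziv factorization. arXiv:2608.03351, 2026.

\end{thebibliography}

\end{document}
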